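\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Quivers of finite mutation type via double arrows]{Skew-symmetric cluster algebras of finite mutation type via double arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson, Shapiro and Tumarkin proved that a connected mutation-finite quiver with at least three vertices either comes from a triangulated surface or lies in one of eleven exceptional mutation classes. Their proof combines a long analysis of block decompositions with a computer search. We give a short proof which needs neither. A mutation-finite quiver with a double arrow is determined by what remains after one end of that arrow is deleted, and on a surface the deleted vertex is usually restored by gluing two boundary segments. This yields the theorem by induction on the number of vertices.
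\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra, as defined by Fomin and Zelevinsky~\cite{FZ1}, is governed by a class of exchange matrices related by mutations. The algebra has \emph{finite mutation type} if this class is finite. We consider skew-symmetric exchange matrices and identify them with quivers.

The first examples are the algebras of finite type, which correspond to Dynkin diagrams~\cite{FZ2}. Buan and Reiten~\cite{BR} showed that the connected acyclic examples of rank at least $3$ are the Dynkin and extended Dynkin quivers. Fomin, Shapiro and Thurston~\cite{FST} constructed a large family from triangulated surfaces and listed nine further classes, and Derksen and Owen~\cite{DO} found two more. Felikson, Shapiro and Tumarkin~\cite{FeSTu} proved that there are no others. The purpose of this paper is to give a simpler proof of their result.

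\begin{thrm}[{\cite[Theorem~6.1]{FeSTu}}]
Let $B$ be a skew-symmetric integer $n\times n$ matrix, $n\ge3$, whose quiver is connected and whose mutation class is finite. Then $B$ is the adjacency matrix of a triangulation of a bordered surface with marked points, or $B$ is mutation-equivalent to a matrix of one of the types
$$E_6,\ E_7,\ E_8,\ \wt E_6,\ \wt E_7,\ \wt E_8,\ E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7.$$
\end{thrm}

Connectedness is assumed in~\cite[Theorem~6.1]{FeSTu} as well. A disconnected quiver is treated one component at a time.

The proof in~\cite{FeSTu} has three stages. A long case analysis of block decompositions shows that a minimal quiver not coming from a surface has at most $7$ vertices. A computer search shows that the mutation-finite ones among these are of type $E_6$ or $X_6$. A second search finds all their mutation-finite extensions. The last stage can be done by hand: see Derksen and Owen~\cite{DO} for $X_6$, and Seven~\cite{Se} for both types. We know of no earlier proof that avoids the first two stages.

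The argument below replaces all three. It uses two outside inputs: basic facts on quivers of surfaces from~\cite{FST} (Theorem~\ref{fst}), and textbook properties of Dynkin diagrams. No result of~\cite{FeSTu} is used. The statements we need from~\cite{FZ2}, \cite{BR} and~\cite{DO} are reproved along the way.

Several ingredients have appeared before. Mutating repeatedly at sources goes back to the Coxeter functors of~\cite{BGP}. The local restrictions in Corollary~\ref{local} are known in some form, and we give references there. The correspondence between double arrows and annuli is used by Cecotti and Vafa~\cite{CV} to cut and glue quivers, and by Felikson and Tumarkin~\cite{FT} to study coefficients. Representatives of the affine and extended affine classes built around a double arrow are studied by Kaufman and Greenberg~\cite{KG}. These three papers take the classification as known. What appears to be new here is the induction on one end of a double arrow, together with Lemma~\ref{branch}, which makes it work.

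\medskip

Section~\ref{background} fixes notation, and Section~\ref{ideas} outlines the argument. In Section~\ref{sources} we derive the local restrictions on mutation-finite quivers. Section~\ref{finite} treats quivers of finite type. Section~\ref{double} contains the main steps of the induction, and Section~\ref{class} assembles them.

\section{Mutations, quivers, and triangulations}
\label{background}

A \emph{quiver} $Q$ is given by a skew-symmetric integer matrix $(B_{ij})$. If $B_{ij}>0$, there are $B_{ij}$ arrows from $i$ to $j$, forming an \emph{edge} of weight $B_{ij}$. We write $i\to j$ for a \emph{simple} edge (weight $1$) and $i\Rightarrow j$ for a \emph{double arrow} (weight $2$). The \emph{order} $|Q|$ is the number of vertices. Subquivers are always full, and $\langle\,\cdots\rangle$ denotes the subquiver spanned by the vertices listed. We write $Q_1\perp Q_2$ if no edge joins the disjoint subquivers $Q_1$ and $Q_2$.

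A \emph{cycle} is a subquiver whose edges form a polygon, so cycles have no chords. A cycle is \emph{non-oriented} if it has a source. A \emph{tree} is a quiver with simple edges whose underlying graph is a tree.

Put $[t]_+=\max(t,0)$. The \emph{mutation} at a vertex $k$ reverses the arrows at $k$, and for $i,j\ne k$ replaces $B_{ij}$ by
$$B_{ij}+[B_{ik}]_+[B_{kj}]_+-[B_{jk}]_+[B_{ki}]_+ .$$
It is an involution. A quiver is \emph{mutation-finite} if its mutation class is finite. We use the following elementary facts.

\begin{itemize}
\item[(M1)] Mutation at $k$ commutes with reversing all arrows and with passing to a subquiver containing $k$. In particular, subquivers of mutation-finite quivers are mutation-finite.
\item[(M2)] Mutation at $k$ changes only the edges at $k$ and the edges between neighbours of $k$. It preserves connectedness.
\item[(M3)] Mutation at a sink or a source only reverses the arrows at that vertex. Such mutations connect any two orientations of a tree, even if one chosen vertex is never mutated.
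\item[(M4)] Let $a$ be a sink or a source of $Q$. A shortest path in $Q\setminus a$ between two distinct neighbours of $a$, if there is one, spans a non-oriented cycle together with $a$.
\end{itemize}

The \emph{Cartan matrix} $C$ of a quiver has entries $C_{ii}=2$ and $C_{ij}=-|B_{ij}|$ for $i\neq j$. The \emph{Dynkin} trees are $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, and their Cartan matrices are invertible. The \emph{extended Dynkin} quivers are the double arrow, the non-oriented cycles with simple edges, and the trees $\wt D_n$, $\wt E_6$, $\wt E_7$, $\wt E_8$. For these, $\ker C$ is spanned by a vector $\delta$ with positive entries, and $\delta=(1,\dots,1)$ for the double arrow and for cycles. Every tree that is not Dynkin contains an extended Dynkin tree. See~\cite[Chapter~4]{Kac}.

\begin{definition}
Let $a$ be a sink of a quiver $Q'$. The \emph{double} of $Q'$ at $a$ is obtained by adding a vertex $b$ with $B_{ab}=2$ and $B_{bx}=B_{xa}$ for all $x\in Q'\setminus a$.
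\end{definition}

Let $\Gamma$ be one of the six trees $E_n$, $\wt E_n$ ($n=6,7,8$), oriented so that the branch vertex is a sink. We denote its double at that vertex by $\D(\Gamma)$. By (M3), the mutation class of $\D(\Gamma)$ does not depend on the orientation of the other edges. The quiver $E_n^{(1,1)}$ is $\D(\wt E_n)$. The quiver $X_7$ consists of three triangles $v\to p_i\Rightarrow q_i\to v$, $i=1,2,3$, with common vertex $v$, and $X_6=X_7\setminus q_3$.

\medskip

A \emph{triangulation} $T$ is a connected oriented surface glued from finitely many oriented triangles by identifying some of their sides in pairs. The glued sides are \emph{arcs}, and the others are \emph{boundary segments}. We write $(i,j,k)$ for a triangle with three distinct sides $i,j,k$ in clockwise order, and use $*$ for an unnamed boundary segment. A triangle with two sides glued to each other is \emph{self-folded}. The resulting arc is its \emph{radius}, and the third side is its \emph{loop}. If $i$ is a radius, let $\pi(i)$ be the corresponding loop, and otherwise let $\pi(i)=i$.

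The vertices of the quiver $Q(T)$ are the arcs of $T$. Each triangle that is not self-folded contributes one arrow from $i$ to $j$ whenever $\pi(j)$ follows $\pi(i)$ clockwise among its sides. Opposite arrows cancel. The matrix of $Q(T)$ is the adjacency matrix of~\cite[Section~4]{FST}, and we call $Q(T)$ a \emph{surface quiver}. The few degenerate surfaces excluded in~\cite{FST} give quivers without arrows and play no role.

\begin{theorem}[{\cite[Sections~4, 6 and~9]{FST}}]
\label{fst}
A quiver mutation-equivalent to a surface quiver is a surface quiver. The trees $A_n$ and $D_n$ are surface quivers, coming from a polygon and a once-punctured polygon respectively.
\end{theorem}

\section{Ideas of the proof}
\label{ideas}

If no quiver in the mutation class of $Q$ has a double arrow, then $Q$ can be mutated into a Dynkin tree (Proposition~\ref{tree}). So suppose that $Q$ contains $a\Rightarrow b$. Mutation-finiteness forces $a$ to be a sink of $Q\setminus b$, and $Q$ to be the double of $Q\setminus b$ at $a$ (Corollary~\ref{local}). By induction, $Q\setminus b$ is on the list. It remains to double the quivers on the list at their sinks.

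In a triangulation, a sink is normally the diagonal of a quadrilateral with two opposite sides on the boundary. Gluing these two sides creates one new arc, and this arc is $b$. Thus the double is again a surface quiver. The only other possibility occurs next to a puncture, and it is the origin of $X_6$ (Proposition~\ref{surface}).

That possibility and the quivers of type $E$ are both controlled by one statement, Lemma~\ref{branch}. It says that if deleting a vertex leaves three pieces, one of which is not of finite type, then each of the other two is a single vertex or a double arrow.

\section{Mutations at sources}
\label{sources}

All the local restrictions we need come from one computation.

\begin{lemma}
\label{round}
Let $Q$ be mutation-finite, let $A$ be a subquiver, and let $x\notin A$ be a vertex joined with $A$.
\begin{itemize}
\item[(1)] $A$ is not a single edge of weight $w\ge3$.
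\item[(2)] If $A$ is a Dynkin tree, then after suitable mutations at vertices of $A$ there is an arrow from a source of $A$ to $x$.
\item[(3)] If $A$ is extended Dynkin, then $\sum_{i\in A}\delta_iB_{xi}=0$, and $B_{xi}\ge0$ for every source $i$ of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case $A$ has no oriented cycles. Number its vertices $1,\dots,m$ so that all arrows go from smaller numbers to larger ones. Any prescribed source may be given the number $1$. Call the sequence of mutations at $1,2,\dots,m$ a \emph{round}. Each mutation of a round is made at a source of the current subquiver $A$, and the whole round restores $A$. A round permutes the finitely many matrices in the mutation class of $Q$, so some number $N\ge1$ of rounds restores $Q$.

Let $C$ be the Cartan matrix of $A$, and follow the vector $\beta=(B_{xi})_{i\in A}$. If $\beta_i=t$ just before a mutation at the source $i$, this mutation acts by
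\begin{equation}
\label{step}
\beta\ \longmapsto\ \beta-[t]_+\,Ce_i+2[-t]_+\,e_i ,
\end{equation}
where $e_i$ is the $i$-th basis vector. Let $\tau^+_i$ and $\tau^-_i$ be the sums of $[t]_+$ and of $[-t]_+$ over the $N$ mutations at $i$. Since $\beta$ returns to its initial value,
\begin{equation}
\label{period}
C\tau^+=2\tau^-,\qquad \tau^+\ge0,\quad\tau^-\ge0 .
\end{equation}
The vectors $\tau^+$ and $\tau^-$ are not both zero. Otherwise $\beta$ would be constant and all its coordinates would vanish, whereas $x$ is joined with $A$.

(1) Adding the two coordinates of~\eqref{period} gives $(2-w)(\tau_1^++\tau_2^+)=2(\tau_1^-+\tau_2^-)$. For $w\ge3$ this forces $\tau^+=\tau^-=0$, a contradiction.

(2) Since $C$ is invertible, $\tau^-\ne0$. So $t<0$ at some step, as required.

(3) Since $\delta^TC=0$, we get $\tau^-=0$ and $\tau^+=\lambda\delta$ for some $\lambda$. Thus $t\ge0$ at every step. Applied to the first step, this proves the claim about sources. By~\eqref{step}, the number $\delta^T\beta$ never changes. If $t_1,\dots,t_m$ are the values of $t$ during one round, then at the start of that round $\beta_i=t_i-\sum_{j<i}B_{ji}t_j$. Multiplying by $\delta_i$ and summing over $i$ and over the $N$ rounds, we obtain
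$$N\,\delta^T\beta=\lambda\Bigl(\sum_i\delta_i^2-\sum_{j<i}B_{ji}\delta_i\delta_j\Bigr)=\frac\lambda2\,\delta^TC\delta=0.\qedhere$$
\end{proof}

\begin{cor}
\label{local}
Let $Q$ be a connected mutation-finite quiver with $|Q|\ge3$.
\begin{itemize}
\item[(a)] Every edge has weight $1$ or $2$.
\item[(b)] If $a\Rightarrow b$, then $B_{xa}=B_{bx}\ge0$ for every other vertex $x$. Hence $Q\setminus b$ is connected, $a$ is a sink of it, and $Q$ is its double at $a$.
\item[(c)] An edge is simple if some third vertex is joined with exactly one of its ends.
\item[(d)] If $Z$ is a non-oriented cycle and $x\notin Z$, then $\sum_{z\in Z}B_{xz}=0$.
\item[(e)] If $Q$ is a tree, it is Dynkin or extended Dynkin.
\end{itemize}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from parts (1) and (3) of Lemma~\ref{round}, and they imply (c).

In (d), the edges of $Z$ are simple. This follows from (c) if $|Z|\ge4$, and from (a) and (b) if $|Z|=3$. So Lemma~\ref{round}(3) applies.

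Finally, if a tree properly contains an extended Dynkin tree $A$, then some vertex outside $A$ is joined with exactly one vertex of $A$. This contradicts Lemma~\ref{round}(3) and proves (e).
\end{proof}

\begin{remark}
Parts (a)--(c) also follow from the classification in order $3$, see~\cite{ABBS,DO}. The relation in (b) is called the annulus property in~\cite{FT}. Part (d) modulo $2$ is due to Seven~\cite{Se}, and part (e) is a special case of~\cite{BR}.
\end{remark}

\section{Quivers of finite type}
\label{finite}

We say that a quiver is of \emph{finite type} if all quivers in its mutation class have only simple edges. This agrees with the usual notion by~\cite{FZ2}, but we use only the definition just given. A quiver of finite type is mutation-finite, and its subquivers are of finite type.

\begin{lemma}
\label{affine}
For $n=6,7,8$, the quiver $\D(E_n)$ is mutation-equivalent to $\wt E_n$. No extended Dynkin quiver is of finite type.
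\end{lemma}

\begin{proof}
Put $m=n-4$. The quiver $\D(E_n)$ consists of $a\Rightarrow b$ and three arms $z$, \ $u_1\to u_2$, \ $w_1\to\dots\to w_m$, with $b\to x\to a$ for $x=z,u_1,w_1$. Mutate at the vertices in the left column below, reading from left to right and from top to bottom. The right column lists all arrows present after each line.
$$
\begin{array}{l|l}
z,u_1,u_2,w_1,\dots,w_m & b\to a,\quad a\to z\to b,\quad a\to u_1\to u_2\to b,\\
 & a\to w_1\to\dots\to w_m\to b\\ \hline
a,u_1 & z\to a,\quad u_2\to u_1,\quad a\to u_1\to b\to w_1\to a,\\
 & w_1\to\dots\to w_m\to b\\ \hline
w_1,\dots,w_{m-1} & z\to a,\quad u_2\to u_1,\quad w_m\to w_{m-1},\quad b\to a,\\
 & a\to u_1\to b,\quad a\to w_1\to\dots\to w_{m-1}\to b
\end{array}
$$
The following further mutations produce the tree $\wt E_n$.
$$
\begin{array}{c|l|c|l}
n&\text{mutations}&\text{branch vertex}&\text{arms}\\ \hline
6& b & b & (a,z),\ (u_1,u_2),\ (w_1,w_2)\\
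7& b,w_2,w_3 & w_2 & (w_1),\ (w_3,a,z),\ (b,u_1,u_2)\\
8& b,w_3,w_4,w_2,a,z & z & (w_4),\ (w_2,w_1),\ (a,w_3,b,u_1,u_2)
\end{array}
$$
In particular, $\wt E_n$ is not of finite type.

Next take a non-oriented cycle with simple edges. After a mutation at a sink if necessary, it has a vertex with one incoming and one outgoing arrow. Mutating at this vertex and then deleting it gives a shorter non-oriented cycle, or a double arrow if we started from a triangle. So the cycle is not of finite type.

Finally, orient $\wt D_n$ as $y_1,y_2\to c_1\to\dots\to c_k\to z_1,z_2$. After mutations at $c_1,\dots,c_k$, the vertices $y_1,y_2,z_1,z_2$ span a non-oriented cycle.
\end{proof}

The next statement refines the skew-symmetric case of a theorem of Fomin and Zelevinsky~\cite{FZ2} by keeping one vertex unmutated. We need the refinement later, and it also makes the induction short.

\begin{prop}
\label{tree}
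Let $Q$ be a connected quiver of finite type, and let $v\in Q$. Then $Q$ can be transformed into a Dynkin tree by mutations at vertices other than $v$.
\end{prop}

\begin{proof}
By Lemma~\ref{affine}, a tree of finite type is Dynkin, so it suffices to obtain a tree. We use induction on $|Q|$, the case $|Q|=1$ being trivial.

Let $A$ be a connected component of $Q\setminus v$. Mutations at vertices of $A$ keep it a component of $Q\setminus v$. By induction, we may assume that $A$ is a Dynkin tree. By Lemma~\ref{round}(2), after further mutations in $A$ some source $i$ of $A$ has an arrow to $v$. Then $i$ is a source of $Q$.

By Lemma~\ref{affine}, $Q$ has no non-oriented cycles. So by (M4) each component of $Q\setminus i$ contains exactly one neighbour of $i$, and $v$ is one of these neighbours. By induction, each component can be turned into a tree without mutating at its neighbour of $i$. By (M2), these mutations do not change the edges at $i$. Hence $Q$ becomes a tree.
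\end{proof}

\section{Quivers with a double arrow}
\label{double}

We begin with the key lemma.

\begin{lemma}
\label{branch}
Let $Q$ be a connected mutation-finite quiver, and let $c\in Q$. Suppose that $Q\setminus c$ is the disjoint union of non-empty subquivers $P$, $Y$, $W$ with $P\perp Y$, $P\perp W$ and $Y\perp W$. If $P$ is not of finite type, then $W$ is a single vertex or a double arrow.
\end{lemma}

\begin{proof}
Mutations at vertices of $P$ preserve the hypotheses and do not change $\langle c,Y,W\rangle$. So by Corollary~\ref{local}(a) we may assume that $P$ contains a double arrow $a\Rightarrow b$. We claim that
\begin{equation}
\label{twice}
|B_{tt'}|=2\,|B_{t'c}|\qquad\text{if $t,t'\in W$ are distinct and $t$ is joined with $c$.}
\end{equation}

Choose a neighbour $y\in Y$ of $c$. Let $u_1,\dots,u_k=c$ be the vertices outside $\langle a,b\rangle$, in order, of a shortest path from $\langle a,b\rangle$ to $c$. This path lies in $\langle P,c\rangle$. From now on we work in the subquiver $\langle a,b,u_1,\dots,u_k,y,t,t'\rangle$. By Corollary~\ref{local}(b),(c), we have $b\to u_1\to a$, and the edges of the path and the edges from $c$ to $y$ and to $t$ are simple. Reversing all arrows if necessary (and then exchanging the names $a$ and $b$), we may assume that $c\to t$. Mutating at the leaf $y$ if necessary, we may assume that $y\to c$.

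Mutate successively at $u_1,\dots,u_{k-1}$, and put $Z_i=\langle a,b,u_1,\dots,u_{i-1}\rangle$. For $1\le i\le k$, the following holds after the first $i-1$ of these mutations.
\begin{quote}
$Z_i$ is a double arrow (if $i=1$) or a cycle with simple edges (if $i>1$). It has an arrow from a vertex $p$ to a vertex $q$ such that the only arrows between $Z_i$ and the remaining vertices are $q\to u_i\to p$.
\end{quote}
This is true for $i=1$. For $i<k$, the mutation at $u_i$ replaces one arrow from $p$ to $q$ by the path $p\to u_i\to q$. It also creates $q\to u_{i+1}\to u_i$ or $u_i\to u_{i+1}\to p$, according to the direction of the edge between $u_i$ and $u_{i+1}$. So the statement holds for $i+1$. The subquiver $\langle c,y,t,t'\rangle$ does not change in this process.

We now have $q\to c\to p$. Put $\varepsilon=B_{t'c}$ and mutate at $c$, denoting the new entries by $B'$. One arrow from $p$ to $q$ disappears, and the arrows $p\leftarrow y\to t\leftarrow q$ appear. Hence $Z=\langle Z_k,y,t\rangle$ is a cycle. It is non-oriented, since $y$ is a source of it. The vertex $t'$ is joined with $Z$ only through the entries
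$$B'_{t'p}=[\varepsilon]_+,\qquad B'_{t't}=B_{t't}+[\varepsilon]_+,\qquad B'_{t'q}=B'_{t'y}=-[-\varepsilon]_+ .$$
Their sum is $B_{t't}+2\varepsilon$, and it vanishes by Corollary~\ref{local}(d). This proves~\eqref{twice}.

By~\eqref{twice}, every vertex of $W$ joined with a neighbour of $c$ in $W$ is itself a neighbour of $c$. Since $Q$ is connected, all vertices of $W$ are neighbours of $c$. By~\eqref{twice} again, any two of them are joined by a double arrow. By Corollary~\ref{local}(b), exactly one vertex of each such pair receives an arrow from $c$. Therefore $|W|\le2$.
\end{proof}

The next three propositions treat surfaces, type $E$, and type $X$ in turn.

\begin{prop}
\label{surface}
Let $Q$ be a connected mutation-finite quiver with $|Q|\ge3$, containing $a\Rightarrow b$. If $Q\setminus b$ is a surface quiver, then $Q$ is a surface quiver or is mutation-equivalent to $X_6$.
\end{prop}

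\begin{proof}
Let $Q\setminus b=Q(T)$. By Corollary~\ref{local}(b), $a$ is a sink of $Q(T)$ with at least one neighbour, and $Q$ is the double of $Q(T)$ at $a$. Interchanging a radius with its loop is an automorphism of $Q(T)$, so we may assume that $a$ is not a radius. Then $a$ is a side of two different triangles $\Delta$ and $\Delta'$. They are not both self-folded, since $a$ has a neighbour. Let $\Delta=(s,a,t)$. There are three cases.

\smallskip
\noindent{\bf Case 1:} $\Delta'=(s',a,t')$, and both $t$ and $t'$ are boundary segments. \
Glue $t$ to $t'$ and call the new arc $b$. The two triangles become $(s,a,b)$ and $(s',a,b)$. The new arrows are $a\Rightarrow b$, and one arrow from $b$ to $x$ for each arrow from $x$ to $a$. Thus the quiver of the new triangulation is $Q$, and we are done.

\smallskip
\noindent{\bf Case 2:} $\Delta'=(s',a,t')$, and one of $t,t'$, say $t$, is an arc. \
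Since $a$ is a sink, the arrow from $a$ to $t$ must cancel, so $t=s'$. Call this arc $y$. If $t'$ were an arc too, we would likewise have $t'=s$, and $a$ would have no neighbours. So $\Delta=(s,a,y)$ and $\Delta'=(y,a,*)$.

\smallskip
\noindent{\bf Case 3:} $\Delta'$ is self-folded, with loop $a$ and radius $y$. \
Since $a$ is a sink, $\Delta=(s,a,*)$.

\smallskip
We finish Cases 2 and 3 together. In both, $s$ is an arc. The vertices $a$ and $y$ have the same neighbours in $Q(T)$, namely the arcs $i$ with $\pi(i)=s$, and all these edges are simple. The vertex $y$ is not joined with $a$ or $b$, and it is a source or a sink. By Theorem~\ref{fst} we are free to mutate $Q$ at $y$, so we may assume that $y$ is a sink of $Q$.

Suppose that $s$ is the loop of a self-folded triangle with radius $\bar s$. This triangle, $\Delta$ and $\Delta'$ make up all of $T$. So $Q$ has the five vertices $a,b,s,\bar s,y$, and it is the quiver of the triangulation
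$$(s,a,b),\quad(\bar s,a,b),\quad(s,y,*),\quad(\bar s,y,*).$$

Otherwise, $s$ is the only vertex joined with $y$, and the only vertex joined with $\langle a,b\rangle$. Put $W=Q\setminus\langle a,b,s,y\rangle$. If $W$ is non-empty, Lemma~\ref{branch} with $c=s$, $P=\langle a,b\rangle$ and $Y=\langle y\rangle$ shows that $W$ is a single vertex or a double arrow. If $W$ is a double arrow, then $Q=X_6$ by Corollary~\ref{local}(b),(c). If $W$ is empty, then $Q$ is the quiver of the triangulation
$$(s,a,b),\quad(*,a,b),\quad(s,y,*),\quad(y,*,*).$$
If $W$ is a single vertex $w$, it is joined with $s$ by a simple edge, and after a mutation at $w$ if necessary we have $s\to w$. Replacing $(y,*,*)$ by a self-folded triangle with loop $y$ and radius $w$, we again obtain $Q$.
\end{proof}

\begin{prop}
\label{typeE}
Let $Q$ be a connected mutation-finite quiver containing $\D(E_6)$. Then $Q$ is mutation-equivalent to $\D(\Gamma)$, where $\Gamma$ is one of $E_6,E_7,E_8,\wt E_6,\wt E_7,\wt E_8$.
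\end{prop}

\begin{proof}
Let $a\Rightarrow b$ be the double arrow of $\D(E_6)$, and put $Q'=Q\setminus b$. Then $Q$ is the double of $Q'$ at the sink $a$, which has at least three neighbours in $Q'$.

First we show that each component of $Q'\setminus a$ contains exactly one neighbour of $a$. If not, let $\Pi$ be a shortest path in $Q'\setminus a$ between two distinct neighbours of $a$. There is a third neighbour $x$, and it does not lie on $\Pi$. By (M4), applied in $Q\setminus b$ and in $Q\setminus a$, both $\langle\Pi,a\rangle$ and $\langle\Pi,b\rangle$ are non-oriented cycles. Corollary~\ref{local}(d) gives
$$B_{xa}=-\sum_{z\in\Pi}B_{xz}=B_{xb}.$$
This is impossible, because $B_{xa}=-B_{xb}>0$.

So $Q'\setminus a$ has at least three components, and the edges of $Q'$ at $a$ are simple by Corollary~\ref{local}(c). The two components containing the long arms of $E_6$ have more than one vertex. Neither is a double arrow, since $a$ is joined with only one vertex of each. Given any component $P$, let $W$ be one of these two that differs from $P$, and let $Y$ be the union of the remaining components. Lemma~\ref{branch}, applied to $Q'$ with $c=a$, shows that $P$ is of finite type.

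By Proposition~\ref{tree}, we can turn every component into a tree without mutating at the neighbours of $a$. This does not change the edges at $a$ and $b$. Now $Q'$ is a tree, so it is Dynkin or extended Dynkin by Corollary~\ref{local}(e). The vertex $a$ has at least three neighbours in $Q'$, and at least two of them are not leaves. This happens only at the branch vertex of $E_n$ or $\wt E_n$.
\end{proof}

\begin{prop}
\label{typeX}
Let $Q'$ be mutation-equivalent to $X_6$ or $X_7$, and let $a$ be a sink of $Q'$. Then the double of $Q'$ at $a$ is $X_7$.
\end{prop}

\begin{proof}
As observed in~\cite{DO}, the mutation class of $X_7$ consists of two quivers. Indeed, mutation of $X_7$ at $p_i$ or $q_i$ gives an isomorphic quiver. Mutation at $v$ gives the quiver $X_7'$ with arrows
$$p_i\to v\to q_i,\qquad p_i\to q_i,\qquad q_i\to p_j\quad(i\ne j).$$
Mutation of $X_7'$ at $p_1$ gives a copy of $X_7'$, in which $q_1$ plays the role of $v$ and the pairs $(v,p_1)$, $(q_2,p_3)$, $(q_3,p_2)$ play the roles of the pairs $(p_i,q_i)$. The other $p_i$ and the $q_i$ are covered by symmetry: we may permute the indices, or reverse all arrows while interchanging each $p_i$ with $q_i$.

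By (M1), $Q'$ is a connected quiver obtained from $X_7$ or $X_7'$ by deleting at most one vertex. Every vertex of $X_7'$ has arrows to at least two different vertices, so deleting one vertex creates no sink. The quiver $X_7$ has no sink either. Deleting $v$ disconnects it, deleting $p_i$ creates no sink, and deleting $q_i$ creates only the sink $p_i$. Hence $Q'=X_7\setminus q_i$ and $a=p_i$, and the double is $X_7$.
\end{proof}

\section{Classification of mutation-finite quivers}
\label{class}

\begin{theorem}
\label{all}
Let $Q$ be a connected mutation-finite quiver containing a double arrow. Then $Q$ is a surface quiver, or it is mutation-equivalent to $X_6$, to $X_7$, or to one of the six quivers $\D(\Gamma)$.
\end{theorem}

\begin{proof}
We use induction on $|Q|$. Let $a\Rightarrow b$ be a double arrow. If $|Q|=2$, then $Q$ is the quiver of the annulus glued from two triangles $(*,a,b)$. Let $|Q|\ge3$. By Corollary~\ref{local}(b), the quiver $Q'=Q\setminus b$ is connected, and $Q$ is its double at the sink $a$.

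\smallskip
\noindent{\bf Case 1:} $Q'$ is of finite type. \
By (M4) and Lemma~\ref{affine}, each component of $Q'\setminus a$ contains exactly one neighbour of $a$. By Proposition~\ref{tree}, we can turn these components into trees without mutating at the neighbours of $a$, and hence without changing the edges at $a$ and $b$. So we may assume that $Q'$ is a tree. It is Dynkin by Lemma~\ref{affine}.

If $Q'$ is $A_n$ or $D_n$, it is a surface quiver, and Proposition~\ref{surface} applies. Let $Q'=E_n$, with branch vertex $c$. If $a\ne c$, then $Q\setminus c$ has three components. One of them contains $a\Rightarrow b$. The other two are arms of $E_n$, and at least one of these has more than one vertex. This contradicts Lemma~\ref{branch}. Hence $a=c$ and $Q=\D(E_n)$.

\smallskip
\noindent{\bf Case 2:} $Q'$ is not of finite type. \
By (M1) and Corollary~\ref{local}(a), some quiver mutation-equivalent to $Q'$ contains a double arrow. By induction and Theorem~\ref{fst}, there are three possibilities.
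\begin{itemize}
\item $Q'$ is a surface quiver. Then Proposition~\ref{surface} applies.
\item $Q'$ is mutation-equivalent to $X_6$ or $X_7$. Then $Q=X_7$ by Proposition~\ref{typeX}.
\item $Q'$ is mutation-equivalent to some $\D(\Gamma)$. Every $\D(\Gamma)$ contains $\D(E_6)$, so by (M1) the quiver $Q$ is mutation-equivalent to one containing $\D(E_6)$. Then Proposition~\ref{typeE} applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $Q$ be the quiver of $B$. If $Q$ is of finite type, then by Proposition~\ref{tree} it is mutation-equivalent to $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. In the first two cases it is a surface quiver by Theorem~\ref{fst}.

Otherwise, by Corollary~\ref{local}(a), the mutation class of $Q$ contains a quiver with a double arrow. By Theorems~\ref{all} and~\ref{fst}, $Q$ is a surface quiver or is mutation-equivalent to one of $X_6$, $X_7$, $\D(E_n)$, $\D(\wt E_n)$ with $n=6,7,8$. Finally, $\D(E_n)$ is mutation-equivalent to $\wt E_n$ by Lemma~\ref{affine}, and $\D(\wt E_n)=E_n^{(1,1)}$.
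\end{proof}

\begin{remark}
The converse statement, that all the listed quivers are mutation-finite, predates the classification~\cite{FZ2,BR,FST,DO}. It is not part of the Main Theorem and was not used above.
\end{remark}

\end{document}
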